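\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\tW}{\tilde W}
\newcommand{\ta}{\tilde\alpha}
\newcommand{\tb}{\tilde\beta}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\td}{\tilde\delta}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\Pk}{Pk}

\begin{document}

\title{Dual Shellability of Admissible Sets by Wall-Crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He and Yu proved G\"ortz's conjecture that the admissible set of a dominant
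coweight, with a top element adjoined, is dual EL-shellable. Their proof, like
its extension to parahoric level by He, Schremmer and Yu, goes through the
quantum Bruhat graph. We derive the theorem directly from Dyer's shelling of
Bruhat intervals. The number of increasing chains from the top element down to
$w$ does not depend on the Weyl chamber that defines the labeling, and for a
suitable chamber it cannot drop when $w$ is shortened by a simple reflection.
It is therefore enough to count at the element of length zero. The argument
covers every labeling and every truncation considered by He and Yu, and it
also gives shellability at parahoric level.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Local models and admissible sets}
The singularities of Shimura varieties at primes of parahoric level are studied
through local models. At Iwahori level, the special fiber of a local model is a
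union of affine Schubert varieties. Its cells are indexed by the admissible set
of Kottwitz and Rapoport \cite{KR},
\[
\Adm(\mu)=\{w\in\tW\mid w\le t^{\lambda}\text{ for some }\lambda\in W_0(\mu)\}.
\]
Here $\tW$ is the extended affine Weyl group, $W_0$ is the finite Weyl group,
and $\mu$ is a dominant coweight.

Cohen--Macaulayness of local models was proved geometrically, in growing
generality, by He \cite{He13}, Haines--Richarz \cite{HR23} and
Fakhruddin--Haines--Louren\c co--Richarz \cite{FHLR}. G\"ortz \cite{Go01} had
earlier suggested deducing it from a shelling of the poset
$\widehat{\Adm(\mu)}=\Adm(\mu)\sqcup\{\hat1\}$, in which $\hat1$ is a new
greatest element.

\subsection{Dual shellability}
Dyer \cite{Dy93} shelled the Bruhat intervals of every Coxeter group, so the
difficulty lies in the intervals $[w,\hat1]$. He and Yu \cite{HY25} settled
these by passing to the quantum Bruhat graph. Their proof uses the weight
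function of that graph \cite{Po05}, acute presentations of elements of $\tW$,
Schremmer's descriptions of the Bruhat order and of its covers
\cite[Theorem 4.2, Proposition 4.5]{Sch24}, a theorem on extremal elements of
bounded weight \cite[Corollary 3.4]{HY24}, and a chain property from
\cite[\S7]{LNSSS}. He, Schremmer and Yu \cite{HSY} then treated all parahoric
levels, again by means of the quantum Bruhat graph and acute presentations.

\subsection{Main results}
We give a proof that needs none of these tools. Beyond textbook facts on affine
Weyl groups, its only input is Dyer's theorem, which both earlier proofs also
use.

\begin{theorem}[He--Yu; see Corollary \ref{cor:HY}]
Let $\mu$ be a dominant coweight. Then $\widehat{\Adm(\mu)}$ is dual
EL-shellable. For every $v\in W_0$, so is
\[
\{w\in\tW\mid w\le t^{v'(\mu)}\text{ for some }v'\le v\}\sqcup\{\hat1\}.
\]
\end{theorem}

What we prove is somewhat more general. Theorem \ref{thm:main} attaches dual
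EL-labelings to each Weyl chamber, and the labelings of
\cite[Theorem 2.3]{HY25} are among those attached to the dominant chamber. A
different choice of chamber gives the parahoric result \cite[Theorem A]{HSY}
in a few more lines (Corollary \ref{cor:K}).

\subsection{Strategy of the proof}
A Bruhat edge is labeled by an affine root. A Weyl chamber gives the label a
sign, namely the sign of its linear part on the chamber. Call
$\lambda\in W_0(\mu)$ a \emph{peak} of $w$ if $w\le t^\lambda$ and all the top
edges of $[w,t^\lambda]$ have positive labels. The increasing chains from
$\hat1$ to $w$ correspond to the peaks of $w$, and the main task is to show that
there is at most one. This takes three steps.
\begin{itemize}
\item The number of peaks of $w$ does not change when the chamber crosses a wall.
\item If $ws<w$ for a simple affine reflection $s$, and the root of $s$ is
positive for the chamber, then each peak of $w$ is a peak of $ws$.
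\item For the dominant chamber, the element of length zero has no peak other
than $\mu$.
\end{itemize}
The first step allows us to choose a new chamber each time we apply the second.
So we can descend from $w$ to length zero, where the third step applies.

Several ingredients come from earlier work. The shape of the labeling, and the
construction of an increasing chain in \S\ref{sec:first}, follow \cite{HY25}.
Lemma \ref{lem:flip} is the elementary part of a result of Haines
\cite[Proposition 8.7]{Ha05}; compare \cite[Proposition 3.9]{HY25}. Sorting a
chain by exchanges in intervals of length two is a standard device in
lexicographic shellability. The idea of counting peaks was suggested by two facts
about Hecke algebras, neither of which is used below. Orbit sums of Bernstein
elements are independent of the chamber, as one sees by crossing one wall at a
time (see \cite[\S2.6]{Schm}), and modulo $p$ they become characteristic
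functions of admissible sets (see \cite{Ca21}).

\section{Preliminaries}

\subsection{Shellability}
Let $P$ be a finite graded poset: it has a least and a greatest element, and all
its maximal chains have the same length. An \emph{edge} is a covering relation
$x\gtrdot y$. Suppose that the edges are labeled by elements of a totally ordered
set. We read chains from the top down, and call a maximal chain of an interval
\emph{increasing} if its labels weakly increase.

The labeling is a \emph{dual EL-labeling} if each interval has exactly one
increasing maximal chain, and the label sequence of this chain is
lexicographically first among those of all maximal chains of the interval. If
such a labeling exists, $P$ is \emph{dual EL-shellable}, and its order complex is
then shellable \cite{Bj80}. For a dual EL-labeling and $w<x$, the definition
gives:
\begin{equation}\label{eq:least}
\begin{gathered}
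\text{the first label of the increasing chain of $[w,x]$ is}\\
\text{the least label of an edge $x\gtrdot y$ with $y\ge w$.}
\end{gathered}
\end{equation}

\subsection{The affine Weyl group}\label{sec:W}
Our conventions agree with \cite{HY25}. Fix a reduced based root datum with roots
$\Phi=\Phi^+\sqcup\Phi^-$, coweight lattice $X_*$ and Weyl group $W_0$. The group
$\tW=X_*\rtimes W_0$ acts on $V=X_*\otimes\mathbb R$, with $t^\lambda$ acting as
translation by $\lambda$.

An affine root $\ta=(\alpha,k)\in\Phi\times\mathbb Z$ is the function
$p\mapsto\pair p\alpha+k$ on $V$. We call $\alpha$ its \emph{direction}. Let
$\Phi^+_\aff$ be the set of affine roots that are positive on the base alcove
\[
\mathfrak a=\{p\in V\mid 0<\pair p\alpha<1\text{ for all }\alpha\in\Phi^+\},
\]
and let $\Delta_\aff\subseteq\Phi^+_\aff$ be the set of simple affine roots. We
have
\[
s_{(\alpha,k)}=s_\alpha t^{k\alpha^\vee},\qquad
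t^\lambda(\alpha,k)=(\alpha,k-\pair\lambda\alpha).
\]

The reflections $s_{\ta}$ generate a Coxeter group $W_\aff$, whose length function
$\ell$ and Bruhat order extend to $\tW$ as usual. Elements of different
$W_\aff$-cosets are incomparable. Each coset is graded by $\ell$, and its unique
element of length zero is its least element. For $\ta\in\Phi^+_\aff$,
\begin{equation}\label{eq:inv}
ws_{\ta}<w\iff w(\ta)\notin\Phi^+_\aff .
\end{equation}
Every edge of $\tW$ has the form $w\gtrdot ws_{\ta}$ for a unique
$\ta\in\Phi^+_\aff$. We call $\ta$ the \emph{label} of the edge, and the direction
of $\ta$ the \emph{direction} of the edge.

A subset $K\subseteq\Delta_\aff$ is \emph{spherical} if its reflections generate a
finite group $W_K$; for instance, a single simple root forms a spherical set. For
spherical $K$, choose $p_K\in\overline{\mathfrak a}$ such that the simple affine
roots vanishing at $p_K$ are exactly those in $K$. Let $\Phi_K^+$ be the finite set
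of roots in $\Phi^+_\aff$ that vanish at $p_K$. These are nonnegative combinations
of $K$, and their reflections lie in $W_K$.

\subsection{Admissible sets}
Fix a dominant $\mu\in X_*$. For a nonempty subset $C\subseteq W_0(\mu)$, put
\[
\Adm(\mu)_C=\{w\in\tW\mid w\le t^\lambda\text{ for some }\lambda\in C\},\qquad
\widehat{\Adm(\mu)_C}=\Adm(\mu)_C\sqcup\{\hat1\}.
\]
The translations $t^\lambda$ with $\lambda\in W_0(\mu)$ lie in one $W_\aff$-coset.
They also have the same length, because
$\ell(t^\lambda)=\sum_{\alpha\in\Phi^+}|\pair\lambda\alpha|$. Hence
$\widehat{\Adm(\mu)_C}$ is graded, and $\hat1$ covers exactly the $t^\lambda$ with
$\lambda\in C$.

\section{Labelings of the admissible set}

\subsection{Reflection orders}
A total order on $\Phi^+_\aff$ is a \emph{reflection order} if, for any two
distinct $\ta,\tb\in\Phi^+_\aff$, every affine root $b\ta+c\tb$ with $b,c>0$ lies
strictly between $\ta$ and $\tb$.

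\begin{theorem}[{Dyer \cite[Proposition 4.3]{Dy93}}]\label{thm:Dyer}
For every reflection order, the labels of \S\ref{sec:W} form a dual EL-labeling
of every Bruhat interval of $\tW$.
\end{theorem}

Let $\xi\in V$. We call $(\alpha,k)\in\Phi^+_\aff$ \emph{$\xi$-negative},
\emph{$\xi$-null} or \emph{$\xi$-positive} according to the sign of
$\pair\xi\alpha$. A reflection order is \emph{$\xi$-adapted} if the $\xi$-negative
roots come first, the $\xi$-null roots next, and the $\xi$-positive roots last.
We say that $\xi$ is \emph{regular} if there are no $\xi$-null roots.

\begin{lemma}\label{lem:order}
For every $\xi\in V$ there is a $\xi$-adapted reflection order. If $K$ is spherical
and consists of $\xi$-positive (resp.\ $\xi$-negative) roots, the order can be
chosen with $\Phi_K^+$ as a final (resp.\ initial) segment.
\end{lemma}

\begin{proof}
We use the usual lexicographic construction (cf.\ \cite[Proposition 5.2.1]{BB}).
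Take a basis $e_1,\dots,e_n$ of $V$, and order $V^*$ lexicographically by the values
on $\xi,e_1,\dots,e_n$. Choose $p\in\mathfrak a$, and pull this order back along
\[
f:\Phi^+_\aff\to V^*,\qquad \ta=(\alpha,k)\mapsto\alpha/\ta(p).
\]
The map $f$ is injective because $\Phi$ is reduced. For $b,c>0$, the point
$f(b\ta+c\tb)$ lies in the open segment from $f(\ta)$ to $f(\tb)$, so we obtain a
reflection order. It is $\xi$-adapted, since the first coordinate of $f(\ta)$ is
$\pair\xi\alpha/\ta(p)$.

Now let $p$ tend to $p_K$. On $\Phi_K^+$ the first coordinate tends to $+\infty$
(resp.\ $-\infty$). On the remaining roots it stays uniformly bounded. Indeed, their
values at $p_K$ are positive and lie in finitely many cosets of $\mathbb Z$, so are
bounded away from $0$, and there are only finitely many directions. Any $p$ close
enough to $p_K$ therefore gives the second assertion.
\end{proof}

\subsection{The labeling}
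Let $\xi$ be regular. For $\lambda\in W_0(\mu)$ and $\alpha\in\Phi$, write
\[
\lambda\to s_\alpha(\lambda)\qquad\text{if }\ \pair\lambda\alpha>0>\pair\xi\alpha .
\]
Call $C\subseteq W_0(\mu)$ \emph{closed} if $\lambda\in C$ and $\lambda\to\lambda'$
imply $\lambda'\in C$.

Label the edge $\hat1\gtrdot t^\lambda$ by a new symbol $\eta_\lambda$, and keep the
labels of the Bruhat edges. Choose a total order $\prec$ on
$\Phi^+_\aff\sqcup\{\eta_\lambda\mid\lambda\in W_0(\mu)\}$ such that
\begin{itemize}
\item[(L1)] its restriction to $\Phi^+_\aff$ is a reflection order;
\item[(L2)] each $\eta_\lambda$ comes after all $\xi$-negative roots and before all
$\xi$-positive roots;
\item[(L3)] $\eta_{\lambda'}\prec\eta_\lambda$ whenever $\lambda\to\lambda'$.
\end{itemize}
Such orders exist. Use Lemma \ref{lem:order} for the roots, and list the
$\eta_\lambda$ by increasing distance from $\lambda$ to $\xi$ in a $W_0$-invariant
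Euclidean metric, breaking ties arbitrarily.

\begin{theorem}\label{thm:main}
Let $\xi$ be regular and let $C\subseteq W_0(\mu)$ be nonempty and closed. For every
order satisfying {\rm(L1)--(L3)}, the above labeling is a dual EL-labeling of
$\widehat{\Adm(\mu)_C}$.
\end{theorem}

Let $W_J$ be the stabilizer of $\mu$ in $W_0$, and let $W^J$ be the set of shortest
representatives for $W_0/W_J$. The following special case is
\cite[Theorem 2.3]{HY25}. When $v$ is the longest element of $W_0$, the poset in
question is $\widehat{\Adm(\mu)}$.

\begin{corollary}\label{cor:HY}
Take any reflection order in which the roots with direction in $\Phi^-$ precede those
with direction in $\Phi^+$. Between these two blocks insert the symbols
$\eta_{a(\mu)}$, $a\in W^J$, in any order refining the Bruhat order on $W^J$. Let
$v\in W_0$ and $C=\{v'(\mu)\mid v'\le v\}$. Then the labeling is a dual EL-labeling
of $\widehat{\Adm(\mu)_C}$.
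\end{corollary}

\begin{proof}
Take $\xi$ regular and dominant, so that (L1) and (L2) hold. Let $z\in W_0$ and
$\alpha\in\Phi$ satisfy $\pair{z(\mu)}\alpha>0>\pair\xi\alpha$. Then $\alpha\in\Phi^-$
and $z^{-1}(\alpha)\in\Phi^+$, so $s_\alpha z<z$. This shows that $C$ is closed. If
$z=a\in W^J$, then the shortest element $a'$ of $s_\alpha aW_J$ satisfies
$a'\le s_\alpha a<a$, which gives (L3). Now apply Theorem \ref{thm:main}.
\end{proof}

We prove Theorem \ref{thm:main} in \S\ref{sec:proof}, after counting peaks in
\S\ref{sec:peaks}.

\section{Peaks and wall-crossing}\label{sec:peaks}

\subsection{Edges below a translation}

\begin{lemma}\label{lem:flip}
Let $t^\lambda\gtrdot x$ be an edge of direction $\alpha$. Then
$\pair\lambda\alpha>0$, and $t^{s_\alpha(\lambda)}\gtrdot x$ is an edge of
direction $-\alpha$.
\end{lemma}

\begin{proof}
Let $\ta=(\alpha,k)$ be the label. Put $n=\pair\lambda\alpha$ and
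$\lambda'=s_\alpha(\lambda)=\lambda-n\alpha^\vee$. By \eqref{eq:inv},
$(\alpha,k-n)\notin\Phi^+_\aff$. Hence $n>0$, and $\tb=(-\alpha,n-k)$ lies in
$\Phi^+_\aff$. We compute
\[
t^{\lambda'}s_{\tb}=t^{\lambda-n\alpha^\vee}s_\alpha t^{(k-n)\alpha^\vee}
=t^\lambda s_\alpha t^{k\alpha^\vee}=x,
\qquad t^{\lambda'}(\tb)=-\ta .
\]
So $x<t^{\lambda'}$ by \eqref{eq:inv}. This is a covering relation because
$\ell(t^{\lambda'})=\ell(t^\lambda)$.
\end{proof}

\subsection{Peaks}

\begin{definition}
Let $w\in\Adm(\mu)$ and let $\xi$ be regular. An element $\lambda\in W_0(\mu)$ is a
\emph{$\xi$-peak} of $w$ if $w\le t^\lambda$ and every edge $t^\lambda\gtrdot x$ with
$x\ge w$ has a $\xi$-positive label. We write $\Pk_\xi(w)$ for the set of
$\xi$-peaks of $w$.
\end{definition}

For example, take $\mathrm{GL}_3$ and $\mu=(1,0,0)$. Then $\Adm(\mu)$ is the set of
nonempty faces of the triangle with vertices $W_0(\mu)$, ordered by reverse
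inclusion. The $\xi$-peak of a face is its vertex nearest to $\xi$.

The set $\Pk_\xi(w)$ depends on $\xi$ only through its Weyl chamber, and no
reflection order enters its definition. On the other hand, Theorem \ref{thm:Dyer}
and \eqref{eq:least} show that for \emph{any} $\xi$-adapted reflection order,
\begin{equation}\label{eq:peak}
\lambda\in\Pk_\xi(w)\iff
\begin{array}{l}
w\le t^\lambda,\text{ and all labels of the increasing}\\
\text{chain of }[w,t^\lambda]\text{ are $\xi$-positive.}
\end{array}
\end{equation}
We may thus test for peaks with whichever adapted order is convenient.

\begin{lemma}\label{lem:descent}
Let $w\in\Adm(\mu)$ and let $\xi$ be regular. If $\ta\in\Delta_\aff$ is
$\xi$-positive and $ws_{\ta}<w$, then $\Pk_\xi(w)\subseteq\Pk_\xi(ws_{\ta})$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:order} with $K=\{\ta\}$ gives a $\xi$-adapted reflection order with
greatest element $\ta$. Let $\lambda\in\Pk_\xi(w)$. Extend the increasing chain of
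$[w,t^\lambda]$ by the edge $w\gtrdot ws_{\ta}$, whose label is $\ta$. The longer
chain is still increasing, and all its labels are $\xi$-positive. Apply
\eqref{eq:peak}.
\end{proof}

\subsection{Crossing a wall}

\begin{lemma}\label{lem:wall}
For $w\in\Adm(\mu)$, the number $m(w)=|\Pk_\xi(w)|$ is the same for all
regular $\xi$.
\end{lemma}

\begin{proof}
It is enough to compare points $\xi,\xi'$ of adjacent chambers. Let $\beta$ be the
root with $\pair\xi\beta>0>\pair{\xi'}\beta$, and let $\zeta$ lie in the relative
interior of the common wall. Then $\pair\zeta\beta=0$, while each root other than
$\pm\beta$ has the same nonzero sign on $\xi$, $\zeta$ and $\xi'$. Fix a
$\zeta$-adapted reflection order. By symmetry, it suffices to show that
\[
\lambda\in\Pk_\xi(w)\setminus\Pk_{\xi'}(w)
\quad\Longrightarrow\quad
\lambda':=s_\beta(\lambda)\in\Pk_{\xi'}(w)\setminus\Pk_\xi(w).
\]

For such a $\lambda$, consider the edges $t^\lambda\gtrdot x$ with $x\ge w$. Each of
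them has direction $\beta$ or a $\zeta$-positive label, and at least one has
direction $\beta$. By \eqref{eq:least}, the increasing chain
\[
t^\lambda\gtrdot x_1\gtrdot\dots\gtrdot x_j\gtrdot\dots\gtrdot x_r=w
\]
starts with an edge of direction $\beta$. So for some $j\ge1$ its labels are
$\zeta$-null down to $x_j$ and $\zeta$-positive from there on. Lemma \ref{lem:flip}
gives $\pair\lambda\beta>0$ and an edge $t^{\lambda'}\gtrdot x_1$ of direction
$-\beta$. In particular, $w\le t^{\lambda'}$ and $\lambda'\notin\Pk_\xi(w)$.

The maximal chain $t^{\lambda'}\gtrdot x_1\gtrdot\dots\gtrdot x_j$ of
$[x_j,t^{\lambda'}]$ has only $\zeta$-null labels. Among the maximal chains of this
interval with only $\zeta$-null labels, let $c$ be the lexicographically first. We
claim that $c$ is increasing. Otherwise it contains $y\gtrdot y'\gtrdot y''$ with
labels $\tg_1\succ\tg_2$. By Theorem \ref{thm:Dyer}, the increasing chain of
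$[y'',y]$ has a lexicographically smaller pair of labels $\td_1,\td_2$. Let
$\delta_1,\delta_2$ be their directions. The element
\[
s_{\td_1}s_{\td_2}=y^{-1}y''=s_{\tg_1}s_{\tg_2}
\]
is a translation by a nonzero multiple of $\beta^\vee$, since $\tg_1$ and $\tg_2$
have directions $\pm\beta$. Its linear part $s_{\delta_1}s_{\delta_2}$ is trivial, so
$\delta_1=\pm\delta_2$ and the translation is along $\delta_1^\vee$. Hence
$\delta_1,\delta_2\in\{\pm\beta\}$. Substituting these two edges into $c$ gives an
earlier chain with only $\zeta$-null labels, a contradiction. This proves the claim.

Consequently, $c$ followed by $x_j\gtrdot\dots\gtrdot x_r$ is the increasing chain of
$[w,t^{\lambda'}]$, and its first label is $\zeta$-null. By \eqref{eq:least}, no edge
$t^{\lambda'}\gtrdot x$ with $x\ge w$ has a $\zeta$-negative label. By
Lemma \ref{lem:flip}, none has direction $\beta$ either, because
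$\pair{\lambda'}\beta<0$. So all these edges have $\xi'$-positive labels, that is,
$\lambda'\in\Pk_{\xi'}(w)$.
\end{proof}

\subsection{Uniqueness of the peak}

\begin{proposition}\label{prop:unique}
For every $w\in\Adm(\mu)$ we have $m(w)\le1$.
\end{proposition}

\begin{proof}
We use induction on $\ell(w)$. By Lemma \ref{lem:wall}, we are free to choose $\xi$
at each step.

Suppose that $\ell(w)=0$, and take $\xi$ regular and dominant. Let
$\lambda\in W_0(\mu)$ be different from $\mu$. There is a simple root $\alpha$ of
$\Phi$ with $n=-\pair\lambda\alpha>0$. The root $\ta=(-\alpha,n)\in\Phi^+_\aff$ is
$\xi$-negative, and
\[
t^\lambda(\ta)=(-\alpha,0)\notin\Phi^+_\aff,\qquad
t^\lambda s_{\ta}=s_\alpha t^\lambda .
\]
As $s_\alpha$ is simple, $t^\lambda\gtrdot s_\alpha t^\lambda$ is an edge with label
$\ta$. Also $s_\alpha t^\lambda\ge w$, since $w$ is the least element of the coset
$W_\aff t^\lambda$. So $\lambda$ is not a peak, and $\Pk_\xi(w)\subseteq\{\mu\}$.

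If $\ell(w)>0$, choose $\ta\in\Delta_\aff$ with $ws_{\ta}<w$, and then a regular
$\xi$ for which $\ta$ is $\xi$-positive. Lemma \ref{lem:descent} and the induction
hypothesis give $m(w)\le m(ws_{\ta})\le1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

An interval of $\widehat{\Adm(\mu)_C}$ that does not contain $\hat1$ is a Bruhat
interval, and Theorem \ref{thm:Dyer} applies to it. It remains to treat $[w,\hat1]$
for $w\in\Adm(\mu)_C$.

For $\lambda\in C$ with $w\le t^\lambda$, let $c_\lambda$ be the edge
$\hat1\gtrdot t^\lambda$ followed by the increasing chain of $[w,t^\lambda]$. Every
increasing maximal chain of $[w,\hat1]$ is one of the $c_\lambda$. By (L1) and (L2)
the order on roots is a $\xi$-adapted reflection order, so (L2) and \eqref{eq:peak}
give
\begin{equation}\label{eq:c}
c_\lambda\text{ is increasing}\iff\lambda\in\Pk_\xi(w).
\end{equation}

\subsection{The lexicographically first chain}\label{sec:first}
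Among the $\lambda\in C$ with $w\le t^\lambda$, take the one for which $\eta_\lambda$
is least. By Theorem \ref{thm:Dyer}, $c_\lambda$ is the lexicographically first
maximal chain of $[w,\hat1]$.

Suppose that $\lambda\notin\Pk_\xi(w)$. Then some edge $t^\lambda\gtrdot x$ with
$x\ge w$ has a direction $\alpha$ with $\pair\xi\alpha<0$. By Lemma \ref{lem:flip},
$\lambda\to s_\alpha(\lambda)$ and $w\le x<t^{s_\alpha(\lambda)}$. We have
$s_\alpha(\lambda)\in C$ because $C$ is closed, and
$\eta_{s_\alpha(\lambda)}\prec\eta_\lambda$ by (L3). This contradicts the choice of
$\lambda$. Hence $c_\lambda$ is increasing, by \eqref{eq:c}.

\subsection{Uniqueness of the increasing chain}
By Proposition \ref{prop:unique}, $w$ has no other $\xi$-peak. By \eqref{eq:c},
$[w,\hat1]$ therefore has no other increasing maximal chain. This proves
Theorem \ref{thm:main}. \qed

\section{Parahoric level and local models}

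\subsection{Parahoric level}
Let $K$ be spherical, let $\tW^K$ be the set of shortest representatives for
$\tW/W_K$, and put $\Adm(\mu)^K=\Adm(\mu)\cap\tW^K$. The next result is
\cite[Theorem A]{HSY}. As in that paper we place $\Phi_K^+$ first, but the rest of
our order on labels is in general different from theirs.

\begin{corollary}\label{cor:K}
The poset $P^K=\Adm(\mu)^K\sqcup\{\hat1\}$ is graded and dual EL-shellable.
\end{corollary}

\begin{proof}
For generic $p\in\mathfrak a$, the point $\xi=p_K-p$ is regular and all roots in $K$
are $\xi$-negative. By Lemma \ref{lem:order}, there is an order satisfying (L1)--(L3)
that has $\Phi_K^+$ as an initial segment. Theorem \ref{thm:main} gives a dual
EL-labeling of $P=\widehat{\Adm(\mu)}$.

Let $w<x$ in $P^K$. We claim that the increasing chain $c$ from $x$ to $w$ in $P$
lies in $P^K$. If not, some term $y$ of $c$ satisfies $y\gtrdot ys_{\ta}$ with
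$\ta\in K$. Since $w<y$ and $w<ws_{\ta}$, the lifting property
\cite[Proposition 2.2.7]{BB} gives $w\le ys_{\ta}$. By \eqref{eq:least}, $c$ leaves
$y$ along an edge with label $\preceq\ta$. The first label of $c$ is then also
$\preceq\ta$, so it belongs to $\Phi_K^+$. This is impossible, because $x$ is either
$\hat1$ or the shortest element of $xW_K$.

By the claim, every edge of $P^K$ is an edge of $P$. As $P^K$ contains the least and
the greatest element of $P$, it is graded. The maximal chains of an interval of $P^K$
are maximal chains of the corresponding interval of $P$, and they include the
increasing one. So the labeling restricts to a dual EL-labeling of $P^K$.
\end{proof}

\subsection{Cohen--Macaulayness}
A dual EL-labeling yields a recursive coatom ordering \cite[Theorem 3.2]{BW83}, and
with it G\"ortz's combinatorial Cohen--Macaulay condition
\cite[Definition 4.23]{Go01}; see \cite[\S1.2]{HY25}. The shelling enters the proof
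of Cohen--Macaulayness of local models in \cite[\S5]{HY25} only through this
condition. That deduction, which we do not repeat, can therefore be based on
Corollary \ref{cor:HY} without change.

\end{document}
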